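\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Nonexistence of quasiconcave solutions for the Brezis--Nirenberg problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N\geq3$, $1<p\leq\frac{N+2}{N-2}$ and $\lambda>0$. We construct a bounded, smooth and uniformly convex domain $\Omega\subset\mathbb{R}^{N}$ such that
\[
\left\{
\begin{array}{lll}
-\Delta u=\lambda u+u^{p} & \mathrm{in} & \Omega,\\
u=0 & \mathrm{on} & \partial\Omega,
\end{array}
\right.\leqno{(P_{\lambda,p})}
\]
has positive solutions, and \textit{each} of them has a nonconvex superlevel set. For $N\geq4$ the domain can be taken to be an ellipsoid. For $N=2$ the same happens in an ellipse when $p$ is large. Thus the weak form of Lions' conjecture, which asks for just one quasiconcave solution, fails for this problem. Together with known results, this shows that, for $N\geq3$ and subcritical $p$, a quasiconcave solution is guaranteed exactly when $\lambda\leq0$. The proofs rely on dimension reduction near the first eigenvalue of a cross section, moving planes and Pohozaev identities.
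\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^{N}$, $N\geq2$, be a bounded, smooth and convex domain, and let $p>1$ and $\lambda\in\mathbb{R}$. This article deals with the shape of the \textit{positive} solutions of
\[
\left\{
\begin{array}{lll}
-\Delta u=\lambda u+u^{p} & \mathrm{in} & \Omega,\\
u=0 & \mathrm{on} & \partial\Omega.
\end{array}
\right.\leqno{(P_{\lambda,p})}
\]
A \textit{solution} of $(P_{\lambda,p})$ will always be a classical solution $u\in\mathcal{C}^{2}(\overline{\Omega})$ with $u>0$ in $\Omega$. A function defined on a convex set is \textit{quasiconcave} if all its superlevel sets are convex, and $\Omega$ is \textit{uniformly convex} if the principal curvatures of $\partial\Omega$ are positive. We write $\lambda_{1}(\Omega)$ for the first Dirichlet eigenvalue of $-\Delta$, and set
\[
p_{S}:=\frac{N+2}{N-2}\ \text{ if }N\geq3,\qquad p_{S}:=\infty\ \text{ if }N=2.
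\]
For $p<p_{S}$, a solution exists if and only if $\lambda<\lambda_{1}(\Omega)$. For $p=p_{S}$ and $0<\lambda<\lambda_{1}(\Omega)$, Brezis and Nirenberg \cite{BN} proved that a solution exists whenever
\begin{equation}
\inf_{v\in H_{0}^{1}(\Omega)\setminus\{0\}}\frac{\int_{\Omega}(|\nabla v|^{2}-\lambda v^{2})}{\Vert v\Vert_{p+1}^{2}}\label{quot}
\end{equation}
is smaller than the best Sobolev constant, and that this is always the case if $N\geq4$.

Solutions of $-\Delta u=f(u)$ vanishing on the boundary of a convex domain are quasiconcave in several classical cases. These include the torsion problem \cite{ML,Ke}, the first eigenfunction \cite{BL}, sublinear powers \cite{Ke}, and the logistic nonlinearity $\lambda u-u^{p}$ \cite{Lions}. Lions \cite[Remark 3]{Lions} conjectured that this holds for general $f$. Hamel, Nadirashvili and Sire \cite{HNS} disproved the conjecture with a specially constructed $f$. More recently, Zhang \cite{Z} found planar convex domains where the minimal solution for $f(u)=e^{u}$ or $f(u)=(1+u)^{p}$ is not quasiconcave. In these examples $f(0)>0$, and the conclusion concerns one particular solution. Another solution may well be quasiconcave, see \cite[Section 2]{AAGS}.

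In view of \cite{HNS}, Gallo, Mosconi and Squassina \cite[Section 1.1]{GMS} proposed a weak form of Lions' conjecture: does the problem have \textit{at least one} quasiconcave solution? For $(P_{\lambda,p})$ with $\lambda\leq0$ the answer is affirmative (see \cite[Corollary 4.7]{LV} for $\lambda=0$, and \cite[Theorem 1.2]{GMS} for $\lambda<0$):

\setcounter{theorem}{-1}
\begin{theorem}[Lee--V\'{a}zquez \cite{LV}, Gallo--Mosconi--Squassina \cite{GMS}]\label{t0}
Let $\Omega$ be bounded, smooth and uniformly convex, $1<p<p_{S}$ and $\lambda\leq0$. Then $(P_{\lambda,p})$ has a solution $u$ such that $u^{(1-p)/2}$ is convex. In particular, $u$ is quasiconcave.
\end{theorem}

For $N=2$ and $\lambda=0$ this goes back to Lin \cite{Lin}, and in that case the solution is now known to be unique \cite{CLPZZ,BCDT}. Log-concavity results for small perturbations of the eigenvalue problem in a fixed domain can be found in \cite{HN}. In a ball, every solution is radially decreasing, whatever the sign of $\lambda$ \cite{GNN}. For general convex domains, we know of no earlier work deciding the question in the Brezis--Nirenberg range $\lambda>0$, even for least energy solutions.

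We shall prove that the answer in this range is negative, in every dimension $N\geq3$ and for every exponent up to and including the critical one.

\begin{theorem}\label{t1}
Let $N\geq3$, $1<p\leq p_{S}$ and $\lambda>0$. Then there exists a bounded, smooth and uniformly convex domain $\Omega\subset\mathbb{R}^{N}$ such that:
\begin{enumerate}
\item[(i)] $(P_{\lambda,p})$ has a solution;
\item[(ii)] no solution of $(P_{\lambda,p})$ is quasiconcave.
\end{enumerate}
\end{theorem}

Hence the sign condition in Theorem \ref{t0} is sharp:

\begin{corollary}\label{cor}
Let $N\geq3$, $1<p<p_{S}$ and $\lambda\in\mathbb{R}$. Then $(P_{\lambda,p})$ has a quasiconcave solution in every bounded, smooth and uniformly convex domain with $\lambda_{1}(\Omega)>\lambda$ if and only if $\lambda\leq0$.
\end{corollary}

From dimension four on, the domain can be chosen to be a linear image of a ball.

\begin{theorem}\label{t2}
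If $N\geq4$, then Theorem \ref{t1} holds with $\Omega$ an ellipsoid.
\end{theorem}

Let us describe the mechanism behind these results. If $\Omega$ is long in two directions and $\lambda$ is close to the first eigenvalue of the cross section, then a solution is approximately the product of the corresponding eigenfunction and a solution of a nonlinear Schr\"{o}dinger equation in the plane. The tail of the latter behaves like an exponential times a negative power, and so it is not log-concave. The product can then be quasiconcave only if some positive power of the other factor is concave (Lemma \ref{prod}). If $N\geq4$, we rule this out by elongating the cross section. If $N=3$, the cross section is an interval, whose eigenfunction is concave. In that case we create the second factor inside the planar problem, as a boundary layer along a steep wall, and use a weak slope to keep the solution near this wall.

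Our last result concerns the plane, where the obstruction comes from the Green function of $-\Delta-\lambda$.

\begin{theorem}\label{t3}
Let $N=2$ and $\lambda>0$. Then there exist an ellipse $\Omega$ and $p_{0}>1$ such that, for every $p\geq p_{0}$, $(P_{\lambda,p})$ has a solution but has no quasiconcave solution.
\end{theorem}

\begin{remark}\label{rem}\strut
\begin{enumerate}
\item[(i)] If $u$ solves $(P_{\lambda,p})$ in $\Omega$ and $t>0$, then $t^{2/(p-1)}u(t\,\cdot)$ solves $(P_{t^{2}\lambda,p})$ in $t^{-1}\Omega$. It therefore suffices to prove each theorem for \textit{some} $\lambda>0$.

\item[(ii)] No assumption is made on the energy or the Morse index of the solutions, and no uniqueness result is used. In particular, in these domains the least energy solutions are not quasiconcave.

\item[(iii)] Long convex domains were already used to produce nonconvex level sets in \cite{W,HNS,Z}. The reduction in Section 2 is a nonlinear version of the spectral asymptotics for thin domains in \cite{FS,BF}. The idea of testing a weak concavity property on products, in order to obtain log-concavity, also appears in the study of the heat flow, cf. \cite{IST}.

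\item[(iv)] We do not know whether a counterexample exists for every $p>1$ when $N=2$, nor whether one can take an ellipsoid when $N=3$.
\end{enumerate}
\end{remark}

Section 2 collects some tools and carries out the reduction from thin domains of $\mathbb{R}^{3}$ to the plane. Theorem \ref{t1} with $N=3$ is proved in Section 3. Section 4 contains the proof of Theorem \ref{t2}, which covers the remaining dimensions, and that of Corollary \ref{cor}. The planar case is treated in Section 5.

\section{Asymptotic analysis}

We shall use the following known facts.

\begin{enumerate}
\item[(F1)] \textit{Moving planes} \cite{GNN,BeN}. Let $u$ solve $(P_{\lambda,p})$, $|e|=1$ and $t\in\mathbb{R}$. Suppose that, for every $s\leq t$, the reflection of $\Omega\cap\{z\cdot e<s\}$ about $\{z\cdot e=s\}$ is contained in $\Omega$. Then $\partial_{e}u>0$ in $\Omega\cap\{z\cdot e<t\}$. If $\Omega$ is symmetric about $\{z\cdot e=0\}$, this applies with $t=0$, and $u$ is symmetric too.

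\item[(F2)] \textit{Liouville theorems}. A nonnegative distribution $\nu$ with $-\Delta\nu\geq0$ in $\mathbb{R}^{2}$ is constant. If $n\geq3$ and $1<p<\frac{n+2}{n-2}$, then $-\Delta v=v^{p}$ has no positive solution in $\mathbb{R}^{n}$ \cite{GS}.

\item[(F3)] \textit{A Harnack type inequality} \cite{LZ}. Given $\lambda\geq0$, there is $C>0$ such that every positive solution of $-\Delta u=\lambda u+u^{5}$ in $B_{3/4}\subset\mathbb{R}^{3}$ with $\max_{\overline{B}_{1/4}}u\geq1$ satisfies
\[
\max_{\overline{B}_{1/4}}u\cdot\min_{\overline{B}_{1/2}}u\leq C.
\]
The result in \cite{LZ} applies because $s^{-5}(\lambda s+s^{5})$ is nonincreasing and has a positive limit at infinity.
\end{enumerate}

In the symmetric case of (F1), $|\partial_{e}u|$ is a positive solution of the linearized equation in each half of $\Omega$. By Picone's identity,
\begin{equation}
\int(\lambda+pu^{p-1})\zeta^{2}\leq\int|\nabla\zeta|^{2}\quad\text{for all }\zeta\in H_{0}^{1}(\Omega\cap\{\pm z\cdot e>0\}).\label{stab}
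\end{equation}
We also note that quasiconcavity is preserved under pointwise limits. It will be exploited through the next lemma.

\begin{lemma}\label{prod}
Let $I\subset\mathbb{R}$ be an open interval and $D\subset\mathbb{R}^{d}$ an open convex set. Let $f\in\mathcal{C}^{2}(I)$ and $\phi\in\mathcal{C}^{2}(D)$ be positive, and assume that $f(r)\phi(y)$ is quasiconcave in $I\times D$. Set $w:=-\log f$. If $w''(r_{0})<0$ for some $r_{0}\in I$, then $w'(r_{0})\neq0$, and $\phi^{\alpha}$ is concave in $D$ for
\[
0<\alpha\leq-\frac{w''(r_{0})}{w'(r_{0})^{2}}.
\]
\end{lemma}

\textbf{Proof.} Let $\psi:=-\log\phi$. The function $w(r)+\psi(y)$ has convex sublevel sets, so its restriction to a line has no strict local maximum. Thus, for $y\in D$ and $(a,b)\in\mathbb{R}\times\mathbb{R}^{d}$,
\[
w'(r_{0})a+\nabla\psi(y)\cdot b=0\quad\Longrightarrow\quad w''(r_{0})a^{2}+D^{2}\psi(y)b\cdot b\geq0.
\]
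The choice $(a,b)=(1,0)$ shows that $w'(r_{0})\neq0$. Solving for $a$, we get $D^{2}\psi\geq\alpha\nabla\psi\otimes\nabla\psi$. Hence $D^{2}(\phi^{\alpha})=\alpha\phi^{\alpha}(\alpha\nabla\psi\otimes\nabla\psi-D^{2}\psi)\leq0$. $\blacksquare$

\subsection{Thin domains in $\mathbb{R}^{3}$}

Here and in Section 3 we assume that $N=3$ and $1<p\leq5$. Fix a convex function $W\in\mathcal{C}^{\infty}(\mathbb{R})$ such that
\[
W=0\text{ in }[0,\infty),\qquad W>0\text{ in }(-\infty,0),\qquad W'=-1\text{ in }(-\infty,-1],
\]
and put $\rho(s):=W(1-s)$. Then $\rho=0$ in $(-\infty,1]$, $0\leq\rho'\leq1$, and $\rho'=1$ in $[2,\infty)$. Given
\[
0<\delta\leq\tfrac14,\qquad L:=\delta^{-1},\qquad K\geq L^{2},
\]
we define, for $s\in\mathbb{R}$ and $x=(x_{1},x_{2})\in\mathbb{R}^{2}$,
\begin{align*}
V_{0}(s)&:=1+\delta\rho(s)+K^{2}W(Ks)+\Big(K^{2}-\frac{\delta}{K}\Big)W(K(L-s)),\\
V(x)=V_{\delta,K}(x)&:=V_{0}(x_{1})+\frac{1}{K}\Big(\Big(x_{1}-\frac{L}{2}\Big)^{2}+x_{2}^{2}\Big).
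\end{align*}
This potential is smooth, with $V\geq1$ and $D^{2}V\geq\frac{2}{K}I$.

\begin{lemma}\label{refl}
Let $s\geq0$ and $x_{2}\in\mathbb{R}$. Then $V(t-s,x_{2})\geq V(t+s,x_{2})$ if $t\leq\frac14$, and the opposite inequality holds if $t\geq L-\frac14$.
\end{lemma}

\textbf{Proof.} Both assertions are clear for the quadratic term. The function $V_{0}$ is convex and equals $1$ on $[0,1]$. Its slope is $-K^{3}$ on $(-\infty,-\frac1K]$ and $K^{3}$ on $[L+\frac1K,\infty)$, so that $|V_{0}'|\leq K^{3}$. Write $a:=t-s$ and $b:=t+s$.

Let $t\leq\frac14$. If $b\leq1$, then $V_{0}(a)\geq V_{0}(b)$ by monotonicity. If $b>1$, then $a<-\frac12$ and $b-1\leq|a|-\frac12$, whence
\[
V_{0}(b)-1\leq K^{3}(b-1)\leq K^{3}\big(|a|-\tfrac1K\big)\leq V_{0}(a)-1.
\]
Let $t\geq L-\frac14$. If $a\geq0$, we use monotonicity again. If $a<0$, then $b\geq2L-\frac12+|a|$, whence $V_{0}(b)-1\geq K^{3}(b-L-\frac1K)\geq K^{3}|a|\geq V_{0}(a)-1$. $\blacksquare$\medskip

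Let $\mu:=\pi^{2}/4$. For small $\varepsilon>0$, the set
\[
\Omega_{\varepsilon}:=\left\{(x,y)\in\mathbb{R}^{2}\times\mathbb{R}:\ y^{2}+\mu^{-1}\varepsilon^{2}V(\varepsilon x)<1\right\}
\]
is a bounded, smooth and uniformly convex domain. We shall see that the limit of $(P_{\mu,p})$ in $\Omega_{\varepsilon}$ as $\varepsilon\rightarrow0^{+}$ is
\[
-\Delta U+V_{\delta,K}(x)U=U^{p}\quad\text{in }\mathbb{R}^{2}.\leqno{(E_{\delta,K})}
\]
Let $\mathcal{Q}_{\delta,K}$ be the set of bounded, positive and quasiconcave solutions of $(E_{\delta,K})$ that are even in $x_{2}$ and satisfy
\begin{equation}
\partial_{2}U\leq0\text{ if }x_{2}\geq0,\quad\partial_{1}U\geq0\text{ if }x_{1}\leq\tfrac14,\quad\partial_{1}U\leq0\text{ if }x_{1}\geq L-\tfrac14.\label{mono}
\end{equation}

\begin{proposition}\label{thin}
Fix $\delta$ and $K$ as above.
\begin{enumerate}
\item[(i)] For all small $\varepsilon>0$, $(P_{\mu,p})$ has a solution in $\Omega_{\varepsilon}$.
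\item[(ii)] If $(P_{\mu,p})$ has a quasiconcave solution in $\Omega_{\varepsilon_{j}}$ for some sequence $\varepsilon_{j}\rightarrow0^{+}$, then $\mathcal{Q}_{\delta,K}\neq\emptyset$.
\end{enumerate}
\end{proposition}

\textbf{Proof.} The domain is given by $|y|<h(x):=(1-\mu^{-1}\varepsilon^{2}V(\varepsilon x))^{1/2}$. Set $\chi(x,y):=\cos\frac{\pi y}{2h(x)}$. As long as $\varepsilon x$ stays in a bounded set,
\begin{equation}
\mu h^{-2}-\mu=\varepsilon^{2}V(\varepsilon x)+O(\varepsilon^{4}),\qquad\nabla_{x}\chi=O(\varepsilon^{3}),\qquad\Delta_{x}\chi=O(\varepsilon^{4}).\label{chi}
\end{equation}

(i) Since $\Omega_{\varepsilon}$ is a bounded subset of $\{|y|<1\}$, we have $\mu<\lambda_{1}(\Omega_{\varepsilon})$. This settles the case $p<5$. For $p=5$, take $v:=\zeta(\varepsilon x)\chi$ with a fixed $\zeta\in\mathcal{C}_{c}^{\infty}(\mathbb{R}^{2})\setminus\{0\}$. By \eqref{chi}, $\int(|\nabla v|^{2}-\mu v^{2})=O(1)$, whereas $\Vert v\Vert_{6}^{2}\geq c\,\varepsilon^{-2/3}$. Thus \eqref{quot} tends to $0$, and \cite{BN} applies.

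(ii) Let $u_{j}$ be these solutions and $M_{j}:=\max u_{j}$. We pass to subsequences without further notice. By (F1) and Lemma \ref{refl}, $u_{j}$ is even in $x_{2}$ and $y$, is nonincreasing in $|y|$, and satisfies \eqref{mono} in the variable $\varepsilon_{j}x$. Hence $M_{j}$ is attained at a point
\[
z_{j}=(\xi_{j},0),\qquad\varepsilon_{j}\xi_{j}\rightarrow\xi\in[\tfrac14,L-\tfrac14]\times\{0\}.
\]
Let $\overline{u}_{j}(x):=\int_{-h}^{h}u_{j}\chi\,dy$. We test the equation with $\zeta(x)\chi$, which vanishes on $\partial\Omega_{\varepsilon_{j}}$. This gives, in the sense of distributions,
\begin{equation}
-\Delta\overline{u}_{j}+(\mu h^{-2}-\mu)\overline{u}_{j}=\int u_{j}^{p}\chi\,dy-2\operatorname{div}\int u_{j}\nabla_{x}\chi\,dy+\int u_{j}\Delta_{x}\chi\,dy.\label{avg}
\end{equation}

\textit{Step 1: $M_{j}\rightarrow0$.} Assume that $M_{j}\geq c>0$. We claim that there are $t_{j}>0$ such that
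\begin{equation}
t_{j}\min_{\overline{B}_{1/2}(z_{j})}u_{j}\leq C\qquad\text{and}\qquad t_{j}\int_{B_{1/4}(z_{j})}u_{j}^{p}\geq c>0.\label{tj}
\end{equation}
If $M_{j}$ is bounded, this holds with $t_{j}=1$ by the interior gradient estimate. If $M_{j}\rightarrow\infty$, then $M_{j}^{-1}u_{j}(z_{j}+M_{j}^{(1-p)/2}z)$ converges locally uniformly to a positive solution of $-\Delta v=v^{p}$ in $\mathbb{R}^{3}$. By (F2), $p=5$. The same convergence yields $\int_{B_{1/4}(z_{j})}u_{j}^{5}\geq c/M_{j}$, so \eqref{tj} holds with $t_{j}=M_{j}$ by (F3).

The functions $t_{j}u_{j}$ are positive and superharmonic. By \eqref{tj} and the weak Harnack inequality, they are bounded in $L^{1}(\{|x-\xi_{j}|<R,\,|y|<\frac34\})$ for each $R$. The restriction on $y$ can be dropped, since $u_{j}$ is nonincreasing in $|y|$. Therefore $t_{j}\overline{u}_{j}(\xi_{j}+\cdot)$ converges in distributions to a measure $\nu\geq0$ on $\mathbb{R}^{2}$. From \eqref{chi}--\eqref{tj} we obtain $-\Delta\nu\geq0$ and $\Delta\nu\neq0$, which contradicts (F2).

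\textit{Step 2: separation of variables.} For every $R>0$,
\begin{equation}
\sup_{|\varepsilon_{j}x|\leq R,\ |y|<h(x)}M_{j}^{-1}\left|u_{j}(x,y)-\overline{u}_{j}(x)\chi(x,y)\right|\rightarrow0.\label{sep}
\end{equation}
Indeed, translate $u_{j}/M_{j}$ in $x$ to any points of this region. By Step 1 and elliptic estimates up to the boundary, the translates converge to a bounded solution $v$ of $-\Delta v=\mu v$ in $\mathbb{R}^{2}\times(-1,1)$ vanishing on the boundary. Expand $v$ in the Dirichlet eigenfunctions of $(-1,1)$. The $k$-th coefficient is a bounded solution of $\Delta v_{k}=(k^{2}-1)\mu v_{k}$ in $\mathbb{R}^{2}$. So $v$ is a constant multiple of $\cos\frac{\pi y}{2}$, and \eqref{sep} follows.

\textit{Step 3: the limit equation.} Put
\[
\sigma_{j}:=\max\{\varepsilon_{j},M_{j}^{(p-1)/2}\},\qquad U_{j}(X):=M_{j}^{-1}\overline{u}_{j}(\xi_{j}+X/\sigma_{j}).
\]
We may assume that $\varepsilon_{j}/\sigma_{j}\rightarrow s$ and $M_{j}^{p-1}/\sigma_{j}^{2}\rightarrow t$, where $\max\{s,t\}=1$. By \eqref{chi} and \eqref{avg}, on bounded sets $\Delta U_{j}$ is a bounded function plus the divergence of a field of size $O(\varepsilon_{j}^{2})$. Hence $U_{j}\rightarrow\widetilde{U}$ locally uniformly. Using \eqref{sep}, we find that $0\leq\widetilde{U}\leq1=\widetilde{U}(0)$ and
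\[
-\Delta\widetilde{U}+s^{2}V(\xi+sX)\widetilde{U}=t\gamma\widetilde{U}^{p}\quad\text{in }\mathbb{R}^{2},\qquad\gamma:=\int_{-1}^{1}\cos^{p+1}\frac{\pi y}{2}\,dy.
\]
We have $s>0$ by (F2), and $t>0$ by evaluating the equation at the maximum point $X=0$. Thus
\[
U(x):=(t\gamma s^{-2})^{1/(p-1)}\,\widetilde{U}\big((x-\xi)/s\big)
\]
is a bounded solution of $(E_{\delta,K})$, positive by the strong maximum principle. By \eqref{sep}, $U$ is a multiple of the pointwise limit of $M_{j}^{-1}u_{j}(x/\varepsilon_{j},0)$. It is therefore quasiconcave and even in $x_{2}$, and it satisfies \eqref{mono}. $\blacksquare$

\section{Proof of Theorem \ref{t1}}

We need to find $\delta$ and $K$ with $\mathcal{Q}_{\delta,K}=\emptyset$. We first let $K\rightarrow\infty$, which leads to a problem in the strip $S:=(0,L)\times\mathbb{R}$:
\[
\left\{
\begin{array}{lll}
-\Delta U+(1+\delta\rho(x_{1}))U=U^{p} & \mathrm{in} & S,\\
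U=0 & \mathrm{on} & \partial S.
\end{array}
\right.\leqno{(E_{\delta})}
\]
Observe that $1\leq1+\delta\rho\leq2$ in $S$.

\begin{lemma}\label{wall}
There is $C_{0}=C_{0}(p)$ with the following property. If $\mathcal{Q}_{\delta,K}\neq\emptyset$ for all $K\geq L^{2}$, then $(E_{\delta})$ has a positive quasiconcave solution $U$, even in $x_{2}$, such that:
\begin{enumerate}
\item[(i)] $U\leq C_{0}$, and $U(a,0)\geq1$ for some $a\in[\frac14,L-\frac14]$;
\item[(ii)] $p\int U^{p-1}\zeta^{2}\leq\int\left(|\nabla\zeta|^{2}+(1+\delta\rho)\zeta^{2}\right)$ for all $\zeta\in H_{0}^{1}(S\cap\{x_{2}>0\})$;
\item[(iii)] $g:=\partial_{1}U(0,\cdot)$ is positive and log-concave in $(0,\infty)$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} Let $U_{K}\in\mathcal{Q}_{\delta,K}$. By \eqref{mono}, its maximum is attained at some $(a_{K},0)$ with $a_{K}\in[\frac14,L-\frac14]$. The maximum is at least $1$, since $V\geq1$. It is also bounded independently of $\delta$ and $K$. Indeed, $V\leq3$ in $B_{1/4}((a_{K},0))$, so otherwise a blow-up at this point would give a positive solution of $-\Delta v=v^{p}$ in $\mathbb{R}^{2}$, contradicting (F2).

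In $\{x_{2}>0\}$, the function $Z:=-\partial_{2}U_{K}\geq0$ satisfies
\[
-\Delta Z+(V-pU_{K}^{p-1})Z=2K^{-1}x_{2}U_{K}>0.
\]
So $Z>0$ there, and Picone's identity gives
\begin{equation}
p\int U_{K}^{p-1}\zeta^{2}\leq\int(|\nabla\zeta|^{2}+V\zeta^{2})\quad\text{for }\zeta\in\mathcal{C}_{c}^{\infty}(\{x_{2}>0\}).\label{stabK}
\end{equation}

Testing $(E_{\delta,K})$ with $U_{K}$ times a cutoff, we see that $|\nabla U_{K}|^{2}+VU_{K}^{2}$ is bounded in $L_{\mathrm{loc}}^{1}(\mathbb{R}^{2})$. As $K\rightarrow\infty$, $V\rightarrow1+\delta\rho$ locally uniformly in $\overline{S}$, and $V\rightarrow\infty$ outside $\overline{S}$. Along a sequence, $U_{K}$ thus converges in $\mathcal{C}_{\mathrm{loc}}^{2}(S)$ and weakly in $H_{\mathrm{loc}}^{1}(\mathbb{R}^{2})$ to a function $U$ vanishing outside $S$. This is a positive quasiconcave solution of $(E_{\delta})$, even in $x_{2}$. It satisfies (i), and it satisfies (ii) by \eqref{stabK}. By Schauder theory, $U$ is of class $\mathcal{C}^{3}$ up to $\partial S$. Hence $g\in\mathcal{C}^{2}(\mathbb{R})$, and $g>0$ by Hopf's lemma.

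It remains to prove that $g$ is log-concave. Let $A$ be the positive solution of $A''=WA$ in $\mathbb{R}$ which tends to $0$ at $-\infty$ and has $A'=1$ in $[0,\infty)$. Both $A$ and $A'$ decay faster than exponentially at $-\infty$. We claim that
\begin{equation}
KU_{K}(s/K,x_{2})\rightarrow A(s)g(x_{2})\quad\text{for all }s\in\mathbb{R},\ x_{2}>0.\label{layer}
\end{equation}
Fix $\eta\in\mathcal{C}_{c}^{\infty}(\mathbb{R})$, and set
\[
z(t):=\int U_{K}(t,x_{2})\eta(x_{2})\,dx_{2},\qquad b(t):=K^{-1}A(Kt).
\]
For $t\leq1$ we have
\[
-z''+K^{2}W(Kt)z=f(t),\qquad-b''+K^{2}W(Kt)b=0,
\]
where $|f(t)|\leq C(1+t^{2})$ with $C$ independent of $K$. Since $z'$ grows at most polynomially, $zb'-z'b\rightarrow0$ at $-\infty$. Therefore
\[
\Big(\frac{z}{b}\Big)'(t)=-\frac{1}{b(t)^{2}}\int_{-\infty}^{t}fb.
\]
Given $R>0$, for $-R\leq Kt\leq K$ the right-hand side is bounded in absolute value by
\[
\frac{C}{A(Kt)^{2}}\int_{-\infty}^{Kt}\Big(1+\frac{\tau^{2}}{K^{2}}\Big)A(\tau)\,d\tau\leq C_{R}.
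\]
So, for $|s|\leq R\leq K$ and $0<t<1$,
\[
\left|\frac{Kz(s/K)}{A(s)}-\frac{z(t)}{b(t)}\right|\leq C_{R}\Big(t+\frac{R}{K}\Big).
\]
As $K\rightarrow\infty$, $z(t)/b(t)\rightarrow t^{-1}\int U(t,\cdot)\eta$. Letting afterwards $t\rightarrow0^{+}$, we get $Kz(s/K)\rightarrow A(s)\int g\eta$. Thus \eqref{layer} holds in the sense of distributions in $x_{2}$. The convergence is pointwise, because $U_{K}(s/K,\cdot)$ is monotone in $(0,\infty)$ and $g$ is continuous.

By \eqref{layer}, $g(x_{2})A(s)$ is quasiconcave in $(0,\infty)\times\mathbb{R}$. If $g$ were not log-concave, Lemma \ref{prod} would show that $A^{\alpha}$ is concave in $\mathbb{R}$ for some $\alpha>0$. This is impossible for a positive nonconstant function. $\blacksquare$\medskip

We now show that these properties are incompatible for small $\delta$. The translation identity forces $\int g^{2}\geq c\,\delta$, while log-concavity gives $\int g^{2}=o(\delta)$.

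\begin{lemma}\label{strip}
For $\delta>0$ small enough, $(E_{\delta})$ has no solution with the properties listed in Lemma \ref{wall}.
\end{lemma}

\textbf{Proof.} Let $U$ be such a solution. Below, $c$ and $C$ denote positive constants depending only on $p$. By (i) and elliptic estimates, $|\nabla U|\leq C$ in $S$. Fix $\beta\in(1/p,1)$.

\textit{Step 1: uniform decay.} We argue as in \cite{F}. Let $k:=\frac{p+1}{p-1}$, and let $0\leq\eta\in\mathcal{C}_{c}^{\infty}(\{x_{2}>0\})$. Taking $\zeta=U\eta^{k}$ in (ii) and using the equation, we get
\[
(p-1)\int_{S}U^{p+1}\eta^{2k}\leq k^{2}\int_{S}U^{2}\eta^{2k-2}|\nabla\eta|^{2}.
\]
By H\"{o}lder's inequality, $\int_{S}U^{p+1}\eta^{2k}\leq C\int|\nabla\eta|^{2k}$. It follows that
\[
\int_{S\cap B_{x_{2}/2}(x)}U^{p+1}\leq Cx_{2}^{2-2k}\quad\text{for }x\in S,\ x_{2}>0.
\]
Since $k>1$ and $|\nabla U|\leq C$, we see that $U\rightarrow0$ as $|x_{2}|\rightarrow\infty$, uniformly in $x_{1}$ and $\delta$. In particular $-\Delta U+\beta^{2}U\leq0$ for $|x_{2}|\geq C$. The maximum principle and gradient estimates then give
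\begin{equation}
U+|\nabla U|\leq Ce^{-\beta|x_{2}|}\quad\text{in }S.\label{decay}
\end{equation}

\textit{Step 2: two Pohozaev identities.} We multiply the equation by $\partial_{1}U$ and integrate, which is allowed by \eqref{decay}. This yields
\[
\int_{\mathbb{R}}g^{2}=\int_{\mathbb{R}}\partial_{1}U(L,\cdot)^{2}+\delta\int_{S}\rho'U^{2}.
\]
Recall that $\rho'=1$ for $x_{1}\geq2$ and that $L\geq4$. By (i) and Harnack's inequality, $U\geq c$ on some unit square contained in $S\cap\{x_{1}\geq2\}$. Hence
\begin{equation}
\int_{\mathbb{R}}g^{2}\geq c\,\delta.\label{low}
\end{equation}
Next we multiply by $x_{1}\partial_{1}U$, and use that $\int_{S}(|\nabla U|^{2}+(1+\delta\rho)U^{2})=\int_{S}U^{p+1}$. We obtain
\[
\int_{S}(\partial_{1}U)^{2}-\Big(\frac12-\frac{1}{p+1}\Big)\int_{S}U^{p+1}=\frac{L}{2}\int_{\mathbb{R}}\partial_{1}U(L,\cdot)^{2}+\frac{\delta}{2}\int_{S}x_{1}\rho'U^{2}\geq0.
\]
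Since $U(\cdot,x_{2})$ is quasiconcave and vanishes at $0$ and $L$, its total variation is twice its maximum. So $\int_{S}(\partial_{1}U)^{2}\leq C\int_{S}|\partial_{1}U|\leq C$ by \eqref{decay}. Consequently
\begin{equation}
\int_{S}U^{2}\leq\int_{S}U^{p+1}\leq C.\label{mass}
\end{equation}

\textit{Step 3: the first transversal mode.} Let $E<E_{2}$ be the first two Dirichlet eigenvalues of $-\frac{d^{2}}{dx_{1}^{2}}+\delta\rho$ in $(0,L)$. Let $\psi>0$ be the first eigenfunction, with $\Vert\psi\Vert_{2}=1$. A test function supported in $[0,\delta^{-1/3}]$ shows that $0<E\leq C\delta^{2/3}$. Hence
\begin{equation}
\Vert\psi\Vert_{\infty}^{2}\leq2\Vert\psi'\Vert_{2}\leq2\sqrt{E}\rightarrow0\quad\text{as }\delta\rightarrow0^{+}.\label{psi}
\end{equation}
From now on, $\delta$ is so small that $E\leq1$ and $\kappa:=\sqrt{1+E}<p\beta$. The function $\theta:=(\psi')^{2}+(E-\delta\rho)\psi^{2}$ satisfies
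\[
\theta'=-\delta\rho'\psi^{2}\geq-\delta\psi^{2},\qquad\int_{0}^{L}\theta=2\int_{0}^{L}(\psi')^{2}\leq2.
\]
Thus $\theta(0)\leq\theta(x_{1})+\delta$ in $(0,L)$. Averaging over this interval, we get
\begin{equation}
\psi'(0)^{2}=\theta(0)\leq\frac{2}{L}+\delta=3\delta.\label{flux}
\end{equation}

Set
\[
H(t):=\int_{0}^{L}U(x_{1},t)\psi\,dx_{1},\qquad F(t):=\int_{0}^{L}U^{p}(x_{1},t)\psi\,dx_{1}.
\]
Then $-H''+\kappa^{2}H=F$ and $H$ is bounded, so $H(t)=\frac{1}{2\kappa}\int_{\mathbb{R}}e^{-\kappa|t-\tau|}F(\tau)\,d\tau$. Therefore
\begin{equation}
e^{\kappa t}H(t)\nearrow\ell:=\frac{1}{2\kappa}\int_{\mathbb{R}}e^{\kappa\tau}F(\tau)\,d\tau\quad\text{as }t\rightarrow\infty,\label{ell}
\end{equation}
and $0<\ell<\infty$ by \eqref{decay}, since $\kappa<p\beta$.

We claim that $\ell\rightarrow0$ as $\delta\rightarrow0^{+}$. As $F$ is even, $\ell\leq\int_{0}^{\infty}e^{\kappa t}F$. By \eqref{decay} and \eqref{ell},
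\[
e^{\kappa t}F(t)\leq Ce^{-\beta(p-1)t}e^{\kappa t}H(t)\leq C\ell e^{-\beta(p-1)t}\quad\text{for }t>0.
\]
So there is $T=T(p)$ such that $\int_{T}^{\infty}e^{\kappa t}F\leq\ell/2$, and hence $\ell\leq2e^{2T}\int_{0}^{T}F$. Given $\sigma>0$, we split the last integral according to whether $U\leq\sigma$ or $U>\sigma$. Using \eqref{mass}, we find that
\[
\int_{0}^{T}\!\!\int_{0}^{L}U^{p}\psi\leq\sigma^{p-1}\sqrt{T}\,\Vert U\Vert_{2}+C_{0}^{p}\sigma^{-2}\Vert U\Vert_{2}^{2}\Vert\psi\Vert_{\infty}\leq C\left(\sigma^{p-1}+\sigma^{-2}\Vert\psi\Vert_{\infty}\right).
\]
The claim follows from \eqref{psi}, since $\sigma$ is arbitrary.

\textit{Step 4: conclusion.} Let $U^{\perp}:=U-H(x_{2})\psi(x_{1})$ and $\kappa_{2}:=\sqrt{1+E_{2}}$, and choose $\kappa'$ with $\kappa<\kappa'<\min\{\kappa_{2},p\beta\}$. Expanding in eigenfunctions, we obtain, for $t>0$,
\[
\Vert U^{\perp}(\cdot,t)\Vert_{2}\leq\int_{\mathbb{R}}e^{-\kappa_{2}|t-\tau|}\Vert U^{p}(\cdot,\tau)\Vert_{2}\,d\tau\leq C_{\delta}e^{-\kappa't}.
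\]
Moreover, $U^{\perp}=0$ on $\partial S$ and
\[
-\Delta U^{\perp}+(1+\delta\rho)U^{\perp}=U^{p}-F\psi=O(e^{-p\beta|x_{2}|}).
\]
Elliptic estimates give $|\partial_{1}U^{\perp}(0,t)|\leq C_{\delta}e^{-\kappa't}$. Thus, by \eqref{ell},
\[
e^{\kappa t}g(t)\rightarrow\ell\psi'(0)>0\quad\text{as }t\rightarrow\infty.
\]
By (iii), $\kappa t+\log g(t)$ is concave in $(0,\infty)$. Having a finite limit at infinity, it is nondecreasing. Since $g$ is even, we conclude that $g(t)\leq\ell\psi'(0)e^{-\kappa|t|}$ in $\mathbb{R}$. Now \eqref{low} and \eqref{flux} give
\[
c\,\delta\leq\int_{\mathbb{R}}g^{2}\leq\frac{\ell^{2}\psi'(0)^{2}}{\kappa}\leq3\ell^{2}\delta.
\]
For small $\delta$, this contradicts Step 3. $\blacksquare$\medskip

\textbf{Proof of Theorem \ref{t1}:} Let $N=3$, and fix $\delta$ as in Lemma \ref{strip}. By Lemma \ref{wall}, there is $K\geq L^{2}$ such that $\mathcal{Q}_{\delta,K}=\emptyset$. Proposition \ref{thin} then shows that, for all small $\varepsilon>0$, $(P_{\mu,p})$ has a solution in $\Omega_{\varepsilon}$ but no quasiconcave one. We conclude by Remark \ref{rem} (i). The case $N\geq4$ is contained in Theorem \ref{t2}, which is proved next. $\blacksquare$

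\section{Proofs of Theorem \ref{t2} and Corollary \ref{cor}}

We start by showing that radial tails in the plane fail to be log-concave, in a uniform way. Consider positive nonincreasing solutions of
\begin{equation}
U''+\frac{1}{r}U'=(1-q(r))U\quad\text{in }[1,\infty),\qquad U(1)=1,\label{ode}
\end{equation}
where $q\geq0$ is continuous. The function $z:=-U'/U$ satisfies
\begin{equation}
z'=z^{2}-\frac{z}{r}-1+q,\qquad0\leq z\leq2.\label{ric}
\end{equation}
The upper bound holds because $z'\geq z^{2}/4$ wherever $z\geq2$, which would make $z$ blow up at a finite $r$.

\begin{lemma}\label{tail}
Given $p>1$, there is $\beta=\beta(p)>0$ with the following property. Let $U$ be a positive nonincreasing solution of \eqref{ode}, with $q=kU^{p-1}$ for some constant $k\geq0$. If
\begin{equation}
p\,q(r)\leq1+24r^{-2}\quad\text{for all }r\geq1,\label{qb}
\end{equation}
then $z'(r_{0})\leq-\beta$ for some $r_{0}>1$.
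\end{lemma}

\textbf{Proof.} Otherwise there are such solutions $U_{j}$ with $z_{j}'\geq-1/j$. By \eqref{qb}, the constants $k_{j}$ are bounded. By \eqref{ric}, a subsequence converges to a solution $U$ of the same type for which $z$ is nondecreasing.

If $z\equiv0$, then $q\equiv1$, which contradicts \eqref{qb} for large $r$. So $z\nearrow z_{\infty}\in(0,2]$, and both $U$ and $q$ decay exponentially. Then $z'\rightarrow z_{\infty}^{2}-1$, and therefore $z_{\infty}=1$. Hence $z\leq1$, and \eqref{ric} gives $z'\leq-z/r+q$. Integrating, we get $z\rightarrow-\infty$, a contradiction. $\blacksquare$\medskip

\textbf{Proof of Theorem \ref{t2}:} Let $d:=N-2\geq2$ and $\alpha:=\beta(p)/4$, with $\beta(p)$ given by Lemma \ref{tail}. We write points of $\mathbb{R}^{N}$ as $(x,y)\in\mathbb{R}^{2}\times\mathbb{R}^{d}$.

\textit{Step 1: choice of the cross section.} For $a\geq1$, set
\[
\Vert y\Vert^{2}:=a^{-2}y_{1}^{2}+y_{2}^{2}+\dots+y_{d}^{2},\qquad\omega:=\{\Vert y\Vert<1\},\qquad\mu:=\lambda_{1}(\omega).
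\]
Let $\phi>0$ be the first eigenfunction of $\omega$, with $\int_{\omega}\phi^{2}=1$. We claim that $\phi^{\alpha}$ is not concave if $a$ is large.

Suppose that it is concave. Since $\phi$ is even, $(1-\Vert y\Vert)^{1/\alpha}\phi(0)\leq\phi(y)\leq\phi(0)$. Hence $\int_{\{|y_{1}|>a/2\}}\phi^{2}\geq c_{\alpha}$, with $c_{\alpha}>0$ independent of $a$. Let $\mu'$ be the first eigenvalue of the unit ball of $\mathbb{R}^{d-1}$. Poincar\'{e}'s inequality on the slices $\{y_{1}=\mathrm{const}\}$ gives
\[
\mu\geq\mu'\int_{\omega}\frac{\phi^{2}}{1-y_{1}^{2}/a^{2}}\geq\mu'\Big(1+\frac{c_{\alpha}}{3}\Big).
\]
On the other hand, $\omega$ contains the product of $(-\sqrt{a},\sqrt{a})$ with a ball of radius $\sqrt{1-1/a}$, so $\limsup_{a\rightarrow\infty}\mu\leq\mu'$. This proves the claim, and we fix such an $a$.

For $R\geq2$ and $0<\varepsilon<\sqrt{\mu}$, we consider $(P_{\lambda,p})$ with
\[
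\Omega=\Omega_{R}:=\{R^{-2}|x|^{2}+\Vert y\Vert^{2}<1\},\qquad\lambda:=\mu-\varepsilon^{2}.
\]
Since $\Omega_{R}\subset\mathbb{R}^{2}\times\omega$, we have $0<\lambda<\lambda_{1}(\Omega_{R})$. As $N\geq4$, a solution exists. \textit{We assume that there is a quasiconcave solution $u$ for all such $R$ and $\varepsilon$}, and derive a contradiction. By (F1), $u$ is radial in $x$, and nonincreasing in $|x|$ and in each $|y_{i}|$. We write $u=u(r,y)$ with $r=|x|$. The constants below do not depend on $R$ or $\varepsilon$.

\textit{Step 2: $u\leq C$ for $r\geq\frac12$.} If not, $u_{j}(\frac12,0)\rightarrow\infty$ along some sequence. Let $r_{j}$ maximize $(r-\frac14)u_{j}(r,0)^{(p-1)/2}$ over $[\frac14,\frac12]$, and put $M_{j}:=u_{j}(r_{j},0)$. Then $(r_{j}-\frac14)M_{j}^{(p-1)/2}\rightarrow\infty$ and, by monotonicity,
\[
u_{j}\leq2^{2/(p-1)}M_{j}\quad\text{for }r\geq\tfrac12\big(r_{j}+\tfrac14\big).
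\]
We rescale $u_{j}/M_{j}$ by the factor $M_{j}^{(p-1)/2}$ around the point $x=(r_{j},0)$, $y=0$. In the limit we obtain a positive solution of $-\Delta v=v^{p}$ in $\mathbb{R}^{N}$. It does not depend on $x_{2}$, because $u_{j}$ is radial in $x$. Since $p\leq\frac{N+2}{N-2}<\frac{N+1}{N-3}$, this contradicts (F2) with $n=N-1$.

\textit{Step 3: the limit $R\rightarrow\infty$.} Fix $\varepsilon$. The functions $u/u(1,0)$ are at most $1$ for $r\geq1$. By Step 2 and Harnack's inequality, they are bounded away from zero at $(r,y)=(2,0)$. Along a sequence $R\rightarrow\infty$, they converge to a positive solution $w=w_{\varepsilon}$ of
\[
-\Delta w=(\mu-\varepsilon^{2}+c_{\varepsilon}w^{p-1})w\quad\text{in }\{|x|>1\}\times\omega,\qquad w=0\ \text{ for }y\in\partial\omega,
\]
where $c_{\varepsilon}\geq0$ is a constant and $c_{\varepsilon}w^{p-1}\leq C$. The function $w$ inherits the symmetry and monotonicity of $u$, and $w(r,y)$ is quasiconcave in $(1,\infty)\times\omega$. Define
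\[
\overline{w}(r):=\int_{\omega}w(r,y)\phi\,dy,\qquad Q(r):=c_{\varepsilon}\int_{\omega}w(r,y)^{p-1}\phi^{2}\,dy.
\]
Harnack's inequality and the bound $w(r,y)\leq w(r,0)$ show that, for $r\geq2$,
\begin{equation}
w(r,y)\leq C\overline{w}(r),\qquad\overline{w}(r)\leq C\overline{w}(r+1),\qquad c_{\varepsilon}w(r,y)^{p-1}\leq CQ(r).\label{har}
\end{equation}

Inequality \eqref{stab} passes to the limit in $\{x_{1}>1\}\times\omega$, with $c_{\varepsilon}w^{p-1}$ in place of $u^{p-1}$. We apply it to $\eta(x)\phi(y)$, where $\eta$ is the first eigenfunction of the disc with diameter $[1,r]\times\{0\}$. The first eigenvalue of the unit disc is less than $6$, and $Q$ is nonincreasing. Therefore
\begin{equation}
p\,Q(r)\leq\varepsilon^{2}+24(r-1)^{-2}.\label{Q}
\end{equation}

\textit{Step 4: the limit $\varepsilon\rightarrow0^{+}$.} We first claim that
\begin{equation}
\sup_{r\geq1/\varepsilon,\ y\in\omega}\left|\frac{w(r,y)}{\overline{w}(r)}-\phi(y)\right|\rightarrow0.\label{sep2}
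\end{equation}
Let $\varepsilon_{j}\rightarrow0^{+}$ and $r_{j}\geq1/\varepsilon_{j}$. By \eqref{har}, \eqref{Q} and elliptic estimates, a subsequence of $w(r_{j}+t,y)/\overline{w}(r_{j})$ converges locally uniformly in $\mathbb{R}\times\overline{\omega}$ to some $v\geq0$. This limit solves $-\Delta v=\mu v$, vanishes for $y\in\partial\omega$, and is nonincreasing in $t$. The function $t\mapsto\int_{\omega}v\phi\,dy$ is affine and nonnegative in $\mathbb{R}$, so it is identically $1$. By monotonicity, $v$ does not depend on $t$. Hence $v=\phi$, which proves \eqref{sep2}.

Now $U_{\varepsilon}(r):=\overline{w}(r/\varepsilon)/\overline{w}(1/\varepsilon)$ is a positive nonincreasing solution of \eqref{ode}, with
\[
q_{\varepsilon}(r):=\frac{c_{\varepsilon}}{\varepsilon^{2}\,\overline{w}(r/\varepsilon)}\int_{\omega}w(r/\varepsilon,y)^{p}\phi\,dy.
\]
Put $k_{\varepsilon}:=\varepsilon^{-2}c_{\varepsilon}\overline{w}(1/\varepsilon)^{p-1}\int_{\omega}\phi^{p+1}$. By \eqref{sep2}, uniformly for $r\geq1$,
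\[
q_{\varepsilon}(r)=(1+o(1))k_{\varepsilon}U_{\varepsilon}(r)^{p-1},\qquad\varepsilon^{-2}Q(r/\varepsilon)=(1+o(1))k_{\varepsilon}U_{\varepsilon}(r)^{p-1}.
\]
In particular $k_{\varepsilon}$ is bounded, by \eqref{Q}. In view of \eqref{ric} and \eqref{Q}, along a sequence $U_{\varepsilon}$ converges to a function $U$ satisfying the hypotheses of Lemma \ref{tail}. By \eqref{sep2} again,
\[
\frac{w(r/\varepsilon,y)}{\overline{w}(1/\varepsilon)}\rightarrow U(r)\phi(y),
\]
so $U(r)\phi(y)$ is quasiconcave in $(1,\infty)\times\omega$. Lemma \ref{tail} provides $r_{0}>1$ with $(-\log U)''(r_{0})\leq-\beta$, and $|(\log U)'(r_{0})|\leq2$ by \eqref{ric}. Lemma \ref{prod} then shows that $\phi^{\alpha}$ is concave, contradicting Step 1.

Hence, for some $R$ and $\varepsilon$, $(P_{\mu-\varepsilon^{2},p})$ has no quasiconcave solution in the ellipsoid $\Omega_{R}$. Remark \ref{rem} (i) completes the proof. $\blacksquare$\medskip

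\textbf{Proof of Corollary \ref{cor}:} For $\lambda\leq0$ we apply Theorem \ref{t0}. For $\lambda>0$ we take the domain given by Theorem \ref{t1}. It satisfies $\lambda_{1}(\Omega)>\lambda$, because $(P_{\lambda,p})$ has a solution there. $\blacksquare$

\section{Proof of Theorem \ref{t3}}

Let $\Omega:=\{x\in\mathbb{R}^{2}:a^{-2}x_{1}^{2}+x_{2}^{2}<1\}$ and $\lambda_{1}:=\lambda_{1}(\Omega)$. For $0\leq\lambda<\lambda_{1}$, let $G_{\lambda}$ be the Dirichlet Green function of $-\Delta-\lambda$ in $\Omega$ with pole at the origin.

\begin{lemma}\label{green}
There exist $a>1$, $\lambda\in(0,\lambda_{1})$ and a segment $[X,Y]\subset\Omega\setminus\{0\}$ such that
\begin{equation}
G_{\lambda}\Big(\frac{X+Y}{2}\Big)<\min\{G_{\lambda}(X),G_{\lambda}(Y)\}.\label{mid}
\end{equation}
\end{lemma}

\textbf{Proof.} Let $\phi>0$ be the first eigenfunction of $\Omega$, with $\Vert\phi\Vert_{2}=1$. It is even in each variable and attains its maximum at $0$. Hence
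\[
\phi(x)=\phi(0)\Big(1-\tfrac12(h_{1}x_{1}^{2}+h_{2}x_{2}^{2})+o(|x|^{2})\Big)\quad\text{as }x\rightarrow0.
\]
As $a\rightarrow\infty$ we have $\lambda_{1}\rightarrow\pi^{2}/4$. Arguing as in Step 2 of Proposition \ref{thin}, we see that $\phi/\phi(0)\rightarrow\cos\frac{\pi x_{2}}{2}$ in $\mathcal{C}^{2}$ near the origin. So $h_{1}\rightarrow0$ and $h_{2}\rightarrow\pi^{2}/4$. Set
\[
\Phi(x):=\log|x|+h_{1}x_{1}^{2}+h_{2}x_{2}^{2},\qquad X_{0}:=\Big(0,\frac{4}{\pi}\Big),\qquad Y_{0}:=\Big(\frac{4e^{4}}{\pi},0\Big).
\]
For $(h_{1},h_{2})=(0,\pi^{2}/4)$ we have
\[
\Phi(X_{0})=\Phi(Y_{0})=\log\frac{4}{\pi}+4,\qquad\Phi\Big(\frac{X_{0}+Y_{0}}{2}\Big)\geq\log\frac{4}{\pi}+5-\log2.
\]
Since $\log2<1$, we can fix $a$ so large that
\begin{equation}
\Phi\Big(\frac{X_{0}+Y_{0}}{2}\Big)>\max\{\Phi(X_{0}),\Phi(Y_{0})\}.\label{Phi}
\end{equation}

We have $G_{\lambda}=G_{0}+\lambda(-\Delta-\lambda)^{-1}G_{0}$, with $G_{0}\in L^{2}(\Omega)$ and $\int_{\Omega}G_{0}\phi=\phi(0)/\lambda_{1}$. Therefore
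\[
G_{\lambda}=G_{0}+\frac{\lambda\phi(0)}{\lambda_{1}(\lambda_{1}-\lambda)}\,\phi+R_{\lambda},
\]
where $R_{\lambda}$ remains bounded in $H^{2}(\Omega)\subset\mathcal{C}^{1/2}(\overline{\Omega})$ as $\lambda\rightarrow\lambda_{1}^{-}$. Define $\tau>0$ by $\tau^{2}:=\lambda_{1}(\lambda_{1}-\lambda)/(\pi\lambda\phi(0)^{2})$. Since $2\pi G_{0}+\log|x|$ is smooth, there are constants $C_{\lambda}$ such that
\[
C_{\lambda}-2\pi G_{\lambda}(\tau x)\rightarrow\Phi(x)\quad\text{for every }x\neq0,\text{ as }\lambda\rightarrow\lambda_{1}^{-}.
\]
By \eqref{Phi}, inequality \eqref{mid} holds with $X=\tau X_{0}$ and $Y=\tau Y_{0}$ when $\lambda$ is close to $\lambda_{1}$. $\blacksquare$\medskip

\textbf{Proof of Theorem \ref{t3}:} Fix $a$ and $\lambda$ as in Lemma \ref{green}. Since $\lambda<\lambda_{1}$, $(P_{\lambda,p})$ has a solution for every $p>1$. Suppose that it has a quasiconcave solution $u_{p}$ along a sequence $p\rightarrow\infty$. Set
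\[
w_{p}:=\frac{u_{p}}{\int_{\Omega}u_{p}^{p}},\qquad f_{p}:=u_{p}^{p-1}w_{p}.
\]
Then $(-\Delta-\lambda)w_{p}=f_{p}\geq0$ and $\int_{\Omega}f_{p}=1$. The operator $(-\Delta-\lambda)^{-1}:L^{2}(\Omega)\rightarrow\mathcal{C}(\overline{\Omega})$ is compact. By duality, $\{w_{p}\}$ is relatively compact in $L^{2}(\Omega)$.

Let $\zeta$ be smooth and compactly supported in one of the sets $\Omega\cap\{\pm x_{i}>0\}$, $i=1,2$. We apply \eqref{stab} to $\zeta$ and to $w_{p}\zeta$. Using the equation, we get
\[
p\int u_{p}^{p-1}\zeta^{2}\leq\int|\nabla\zeta|^{2},\qquad(p-1)\int u_{p}^{p-1}w_{p}^{2}\zeta^{2}\leq\int w_{p}^{2}|\nabla\zeta|^{2}.
\]
By the Cauchy--Schwarz inequality, $\int f_{p}\zeta^{2}\leq C_{\zeta}/(p-1)$. Hence $f_{p}\rightarrow0$ in $L_{\mathrm{loc}}^{1}(\Omega\setminus\{0\})$. No mass escapes to the boundary either. Indeed, $f_{p}$ is nonincreasing along rays from the origin by (F1), so
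\[
\int_{\Omega\setminus\frac12\Omega}f_{p}\leq4\int_{\frac12\Omega\setminus\frac14\Omega}f_{p}\rightarrow0.
\]

Thus $f_{p}$ converges weakly to the Dirac mass at $0$, and $w_{p}\rightarrow G_{\lambda}$ in $L^{2}(\Omega)$. Along a subsequence the convergence holds almost everywhere. Since each $w_{p}$ is quasiconcave,
\[
G_{\lambda}\Big(\frac{x+x'}{2}\Big)\geq\min\{G_{\lambda}(x),G_{\lambda}(x')\}\quad\text{for a.e. }(x,x')\in\Omega\times\Omega.
\]
As $G_{\lambda}$ is continuous in $\Omega\setminus\{0\}$, this contradicts \eqref{mid}. So there is $p_{0}$ such that no solution is quasiconcave for $p\geq p_{0}$. The general value of $\lambda>0$ is obtained from Remark \ref{rem} (i). $\blacksquare$

\end{document}
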